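\documentclass{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Intermittency and Zipf's law on word networks: \\
the exact range of the scaling exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study texts produced by a stationary random walk on an arbitrary countable network of words. Let $a$ be the Zipf exponent, $\beta$ the Heaps exponent of vocabulary growth, and $\delta$ the diffusion entropy index of a finite set of marked words. We prove that $\delta+(1-\delta)/\beta\le a\le 1/\beta$, and that every triple with $1/2\le\delta\le1$ allowed by these inequalities is realized on a scale-free weighted network. If $\beta<1$, Zipf's law $a=1$ therefore forces $\delta=1$, the border of the stationary regime. The converse is false in general, but holds under a weak condition on bigram frequencies. This turns a heuristic proposal of Allegrini, Grigolini and Palatella into a theorem with sharp limits. The proof has two ingredients. First, the slope of the diffusion entropy, whenever it exists, identifies the waiting-time index, with no renewal or scaling hypothesis. Second, every stationary text with $\beta<1/a$ has power-law memory, and we find the optimal exponent.
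\end{abstract}

\maketitle

\section{introduction}

Two kinds of measurement meet in this paper, and we introduce them separately. Section I\,A concerns the times at which selected words occur. Section I\,B concerns word frequencies, and ends with the main result.

A link between the two was proposed by Allegrini, Grigolini and Palatella \cite{agp}. They measured a diffusion entropy index $\delta\approx0.91$ for the salient words of an Italian corpus, and modeled the text as a random walk on a scale-free network. They then argued from the generalized central limit theorem that $\delta\approx1$ explains Zipf's law. That argument is heuristic. It identifies the fluctuations of the count of one word with the distribution of counts over different words. Taken literally it gives a Zipf exponent equal to $\delta$, which for $\delta<1$ cannot be normalized on an infinite vocabulary. We determine which relations do hold. The answer involves a third exponent, that of vocabulary growth.

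\subsection{Markers, waiting times and diffusion entropy}

A \emph{text} is a stationary sequence $(W_s)_{s\in\mathbb Z}$ of words from a countably infinite vocabulary. We label words by rank, so that the frequencies $f_r=\Prob(W_0=r)>0$ are nonincreasing in $r=1,2,\dots$. A \emph{walk} is a text that is an irreducible Markov chain. This covers every stationary random walk on a strongly connected network of words, weighted or not, directed or not.

Fix a finite nonempty set $A$ of words, the \emph{markers}, and let $w=\Prob(W_0\in A)$. Let $\Psi_A(\ell)$ be the probability that the waiting time from a marker to the next one exceeds $\ell$. The waiting-time index is
\begin{equation}\label{mu}
\mu=1+\liminf_{\ell\to\infty}\frac{-\ln\Psi_A(\ell)}{\ln\ell}.
\end{equation}
A waiting-time distribution $\psi(\ell)\sim\ell^{-\mu}$ has index $\mu$. In general, $\mu-1$ is the supremum of the orders of the finite moments. The mean waiting time is $1/w$, so $\mu\ge2$.

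Let $N_t$ be the number of markers among $W_1,\dots,W_t$, and let $p(x;t)=\Prob(N_t=x)$. The diffusion entropy (DE) \cite{de} and its index are
\begin{equation}
S(t)=-\sum_x p(x;t)\ln p(x;t),\qquad \delta=\lim_{t\to\infty}\frac{S(t)}{\ln t},
\end{equation}
when the limit exists. We exclude one degenerate case. The set $A$ is \emph{rigid} if each waiting time is determined by the two markers at its ends. A rigid set has bounded waiting times.

For independent waiting times with a power-law tail and $2<\mu<3$, the relation $\delta=1/(\mu-1)$ was obtained in Ref.~\cite{gpr} from the stable limit law of $N_t$ \cite{feller}. Applications, including recent ones \cite{mahmoodi}, use it in the reverse direction, assuming a scaling form for $p(x;t)$ and renewal events. Section II justifies the reverse inference for walks, from the existence of $\delta$ alone.

\subsection{The laws of Zipf and Heaps}

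Let $V(t)$ be the expected number of different words among $W_1,\dots,W_t$. For a walk, both $V(t)$ and $p(x;t)$ are limits of moving-window averages along one long text. The Zipf exponent $a\ge1$ and the Heaps exponent $0<\beta\le1$ are defined by
\begin{equation}\label{laws}
f_r=r^{-a+o(1)},\qquad V(t)=t^{\beta+o(1)}.
\end{equation}
Zipf's law proper is the case $a=1$. It is normalizable thanks to the $o(1)$, as in $f_r\propto 1/[r\ln^2(r+1)]$.

For independent words $\beta=1/a$ \cite{karlin}. Real texts have a smaller vocabulary than independent sampling predicts \cite{ag}, and fits to novel-sized texts often give $a\approx1$ with $\beta\approx0.8$ \cite{deb}. Particular mechanisms produce some of these laws on networks, for instance sample-space reduction \cite{cht} and edge reinforcement \cite{iml}. Surrogates combining Zipf's law with long-range correlations have also been built \cite{mde}. For regenerative sequences, limit theorems for the number of visited states go back to Ref.~\cite{glynn}.

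The closest general result is due to D\k{e}bowski \cite{deb}. He bounds the vocabulary growth of a stationary text from below, assuming $\Prob(W_s=r\mid W_0=r)\le Cf_r^{\xi}$ for some $\xi>0$ and all words and lags $s\ge1$. That hypothesis limits the strength of repetition uniformly in the lag. It does not involve the decay of memory or the waiting times. We make no such assumption, and we characterize the possible exponents completely.

\medskip\noindent\textbf{Main Theorem.} \emph{(i) Let a walk have exponents $a$ and $\beta$, and let some nonrigid finite set of markers have DE index $\delta$. Then $1/2\le\delta\le1$ and}
\begin{equation}\label{main}
\delta+\frac{1-\delta}{\beta}\;\le\;a\;\le\;\frac1\beta .
\end{equation}

\emph{(ii) Every triple with $0<\beta\le1$ and $1/2\le\delta\le1$ that satisfies (\ref{main}) is realized by a walk on an undirected weighted network with power-law node strengths. In this walk every finite set of markers is nonrigid and has index $\delta$.}

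\emph{(iii) In the setting of (i), suppose that the mean time to reach the most frequent word from the word of rank $r$ is at most $r^{z+o(1)}$, for some $0<z<\infty$. If $\delta>1/2$, then}
\begin{equation}\label{converse}
a\le 1+z\,\frac{1-\delta}{\delta}.
\end{equation}
\emph{In particular, under this hypothesis and for $\beta<1$, we have $a=1$ if and only if $\delta=1$.}
\medskip

Below, $c$ and $C$ are positive constants that may depend on the walk, the markers and other fixed parameters. We write $\Prob_o$ and $\E_o$ for conditioning on $W_0=o$, and $T$ for the first time $s\ge1$ with $W_s=o$.

\section{DE and waiting times}

We first check that $\mu$ belongs to the walk and not to the markers, a form of the classical solidarity of return-time moments \cite{chung}. For $o\in A$ and $n=\lceil\ln^2\ell\rceil$,
\begin{equation}\label{solid}
c\,\Psi_A(\ell)\le\Prob_o(T>\ell)\le Cn\,\Psi_A(\ell/n)+Ce^{-cn}.
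\end{equation}
The left inequality holds because, from $o$, any other marker is reached before the return to $o$ with positive probability. For the right one, the successive markers form a finite irreducible chain, which returns to $o$ within $n$ steps except with probability $Ce^{-cn}$. If it does return, $T>\ell$ requires one of the first $n$ waiting times to exceed $\ell/n$.

Any two finite sets can be compared through their union. Hence $\mu$ does not depend on $A$, and if the liminf in (\ref{mu}) is a limit for one $A$, it is a limit for all.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $A$ be a nonrigid finite set of markers for a walk. If $\delta$ exists, then}
\begin{equation}\label{deltamu}
\delta=\max\left\{\frac12,\frac1{\mu-1}\right\}.
\end{equation}
\emph{It exists if $\mu\ge3$, and also if the liminf in (\ref{mu}) is a limit.}
\medskip

Entropy measures the number of likely values of $N_t$, not their spread, so long waiting times need not show up in $S(t)$ at a given $t$. The proof shows that they cannot stay hidden if the slope is below one. It borrows the Fourier level sets and dual sets of Littlewood--Offord theory \cite{halasz,nv} and Esseen's treatment of concentration functions \cite{esseen}.

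Let $0<\sigma_1<\sigma_2<\cdots$ be the positions of the markers, and let $\Xi$ be the sequence of marked words found there. Let $\kappa_j$ be the pair formed by the $j$th and $(j+1)$th markers. Finitely many pairs $\kappa$ occur, with limiting frequencies $p_\kappa>0$. Given $\Xi$, the time $\sigma_1$ and the gaps $g_j=\sigma_{j+1}-\sigma_j$ are independent. The gap $g_j$ is distributed as a variable $\tau_{\kappa_j}$ of finite mean, whose law depends only on the pair. We have $\Psi_A(\ell)=\sum_\kappa p_\kappa\Prob(\tau_\kappa>\ell)$.

Let $\phi_\kappa$ be the characteristic function of $\tau_\kappa$, and let $Y_\kappa$ be the difference of two independent copies of $\tau_\kappa$. Define
\begin{equation}
\omega(u)=\sum_\kappa\left(1-|\phi_\kappa(u)|^2\right)=\sum_\kappa\E(1-\cos uY_\kappa),\qquad \alpha=\min\{2,\mu-1\}.
\end{equation}
Since $A$ is nonrigid, some $Y_\kappa$ takes a nonzero value. Let $d$ be the greatest common divisor of all values of the $Y_\kappa$. Then $\omega$ has period $2\pi/d$, and on $I=[-\pi/d,\pi/d]$ it vanishes only at $0$. We use three properties:
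\begin{itemize}
\item[(a)] $\sqrt{\omega(u+v)}\le\sqrt{\omega(u)}+\sqrt{\omega(v)}$, because $2\omega(u)=\sum_\kappa\E|1-e^{iuY_\kappa}|^2$.
\item[(b)] $\omega(u)\ge cu^2$ on $I$. Near $0$ one nonzero value of a $Y_\kappa$ suffices, and elsewhere we use continuity.
\item[(c)] $\omega(u)\le|u|^{\alpha-o(1)}$ as $u\to0$, because $1-\cos x\le2|x|^{\alpha'}$ and $\E|Y_\kappa|^{\alpha'}<\infty$ for $0<\alpha'<\alpha$.
\end{itemize}
Put $B_t=\{u\in I:\omega(u)\le1/t\}$, and let $L(t)=|B_t|$ be its Lebesgue measure. By (b) and (c),
\begin{equation}\label{Lbounds}
B_t\subset[-Ct^{-1/2},Ct^{-1/2}],\qquad t^{-1/\alpha-o(1)}\le L(t)\le Ct^{-1/2}.
\end{equation}

\subsection{The entropy as the size of a level set}

We prove that, for each fixed $0<\epsilon<1$,
\begin{equation}\label{sandwich}
-\ln L(t^{1-\epsilon})-o(\ln t)\le S(t)\le-\ln L(t^{1+\epsilon})+o(\ln t).
\end{equation}
Since $\epsilon$ is arbitrary, it follows that $S(t)/\ln t\to\delta$ if and only if $L(t)=t^{-\delta+o(1)}$.

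\emph{Lower bound.} Let $n_0=\lfloor wt/2\rfloor$. Let $G$ be the event that each pair $\kappa$ occurs at least $p_\kappa n_0/2$ times among $\kappa_1,\dots,\kappa_{n_0-1}$. By the ergodic theorem, $\Prob(G,\,N_t\ge n_0)\to1$. On $G$, for $n\ge n_0$ and any $y$, Fourier inversion and $|\phi|\le e^{-(1-|\phi|^2)/2}$ give
\[
\Prob(\sigma_n=y\mid\Xi)\le C\int_I e^{-ct\omega(u)}du\le CL(t^{1-\epsilon})+Ce^{-ct^\epsilon}\le CL(t^{1-\epsilon}).
\]
The last step uses (\ref{Lbounds}). As the gaps have finite means,
\[
\Prob(N_t=n\mid\Xi)=\sum_{k\ge0}\Prob(\sigma_n=t-k\mid\Xi)\,\Prob(\tau_{\kappa_n}>k)\le CL(t^{1-\epsilon}).
\]
Writing $H$ for Shannon entropy, we get $S(t)\ge H(N_t\mid\Xi)\ge(1-o(1))[-\ln(CL(t^{1-\epsilon}))]$. Since $-\ln L(t)=O(\ln t)$, this is the lower bound.

\emph{Upper bound.} Near $u=0$ write $\phi_\kappa=|\phi_\kappa|e^{ih_\kappa}$ with $h_\kappa(0)=0$, and set $h=\sum_\kappa p_\kappa h_\kappa$. These phases are continuously differentiable, and $h'(0)=\sum_\kappa p_\kappa\E\tau_\kappa>0$. For large $t$, the set $\Theta=h(B_{t^{1+\epsilon}})$ therefore lies in $[-\pi,\pi]$ and has measure $|\Theta|\ge cL(t^{1+\epsilon})$.

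Take $u\in B_{t^{1+\epsilon}}$, so that $|u|\le Ct^{-(1+\epsilon)/2}$. The next three estimates are uniform in $u$.

First, given $\Xi$, the products $M_n=\prod_{j\le n}e^{iug_j}/\phi_{\kappa_j}(u)$ form a martingale of mean one, and
\[
\E\left(|M_t-1|^2\mid\Xi\right)=\prod_{j\le t}|\phi_{\kappa_j}(u)|^{-2}-1\le(1-t^{-1-\epsilon})^{-t}-1=O(t^{-\epsilon}).
\]
By Doob's inequality, $\max_{n\le t}|M_n-1|\to0$ in probability. Also $\prod_{j\le t}|\phi_{\kappa_j}(u)|\to1$.

Second, the pairs form a finite irreducible chain. The number of occurrences of $\kappa$ in $n$ steps thus differs from $np_\kappa$ by $O(\sqrt t)$ in probability, simultaneously for all $n\le t$. Since $|h_\kappa(u)|\le C|u|$,
\[
\max_{n\le t}\Big|\sum_{j\le n}h_{\kappa_j}(u)-nh(u)\Big|\to0\quad\text{in probability}.
\]

Third, $\sigma_{N_t+1}-t$ has the same law as $\sigma_1$, by stationarity. So $u(\sigma_{N_t+1}-\sigma_1-t)\to0$ in probability.

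Taking $n=N_t\le t$ in the first two estimates, we obtain $e^{ih(u)N_t}-e^{iut}\to0$ in probability. Let $Z$ be the difference of two independent copies of $N_t$. We have shown that, for some $\eta_t\to0$,
\[
\E\cos\theta Z=|\E e^{i\theta N_t}|^2\ge1-\eta_t\quad\text{for all }\theta\in\Theta .
\]
Define the dual set
\[
\Gamma=\Big\{y\in\mathbb Z:\ \frac1{|\Theta|}\int_\Theta\cos\theta y\,d\theta\ge\frac12\Big\}.
\]
Parseval's identity gives $\#\Gamma\le8\pi/|\Theta|$, and Markov's inequality gives $\Prob(Z\notin\Gamma)\le2\eta_t$. Since $|Z|\le t$,
\[
S(t)\le H(Z)\le\ln2+\ln(8\pi/|\Theta|)+2\eta_t\ln(2t+1).
\]
This proves (\ref{sandwich}).

\subsection{From the entropy back to the waiting times}

Suppose that $\delta$ exists. Then $L(t)=t^{-\delta+o(1)}$, and (\ref{Lbounds}) gives $1/2\le\delta\le1/\alpha$. We assume $\delta<1/\alpha$ and derive a contradiction. In this case $\delta<1$ and $\alpha=\mu-1<2$. Fix
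\[
\rho=\frac{1-\delta\alpha}{2}>0,\qquad 0<\eta<\rho(1-\delta).
\]
If $\bar\tau_\kappa$ is a median of $\tau_\kappa$, then
\begin{equation}\label{symm}
\tfrac12\Prob(\tau_\kappa>\ell+\bar\tau_\kappa)\le\Prob(|Y_\kappa|>\ell)\le2\Prob(\tau_\kappa>\ell).
\end{equation}
By (\ref{mu}), there are thus a pair $\kappa$ and arbitrarily large $\ell$ with $q:=\Prob(|Y_\kappa|>\ell)\ge\ell^{-\alpha-\eta}$. For these $\ell$ set
\[
t=\ell^{\alpha+2\rho},\qquad k=\lceil\ell^\rho\rceil,\qquad\lambda=\ell^{-1-\eta}.
\]

We first show that $B_t$ is thinly spread. Let $J$ be any interval of length $1/\ell$, and let $|y|>\ell$. Then $J$ is covered by at most $2|y|/\ell$ periods of $\cos uy$. The integral of $e^{-tq(1-\cos uy)}$ over one period is at most $C/(|y|\sqrt{tq})$. By Jensen's inequality,
\[
|B_t\cap J|\le e\int_Je^{-t\omega(u)}du\le e\,\E\Big[\int_Je^{-tq(1-\cos uY_\kappa)}du\ \Big|\ |Y_\kappa|>\ell\Big]\le\frac{C}{\ell\sqrt{tq}} .
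\]
Divide the line into cells of length $1/\ell$. At least $cL(t)\ell\sqrt{tq}$ cells meet $B_t$. Keeping either the even or the odd ones, we find points $u_1<\dots<u_m$ of $B_t$, at mutual distances at least $1/\ell$, with
\[
m\ge\ell^{\,1-\delta(\alpha+2\rho)+\rho-\eta/2-o(1)}.
\]
The exponent is $\rho(3-2\delta)-\eta/2-o(1)$, so $m\to\infty$.

Next we add these points together. Consider
\[
v_{ij}=u_i+ju_m+(k-1-j)u_1,\qquad1\le i\le m-1,\quad0\le j\le k-1 .
\]
For fixed $j$ they are a translate of $u_1,\dots,u_{m-1}$, and $v_{1,j+1}-v_{m-1,j}=u_m-u_{m-1}$. So all $k(m-1)$ points are at mutual distances at least $1/\ell$. By (a), $\omega(v_{ij})\le k^2/t$. By (c), for large $\ell$ we have $\omega\le\ell^{-\alpha}\le k^2/t$ on $[0,\lambda)$. Using (a) again, $\omega\le4k^2/t$ on the disjoint intervals $[v_{ij},v_{ij}+\lambda)$. These lie in $I$, since $|v_{ij}|\le Ckt^{-1/2}\to0$. Therefore
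\[
L\left(\frac{t}{4k^2}\right)\ge k(m-1)\lambda\ge\ell^{-\delta\alpha+2\rho(1-\delta)-3\eta/2-o(1)}.
\]
But $t/4k^2$ is of order $\ell^\alpha$, so the left side is $\ell^{-\delta\alpha+o(1)}$. This contradicts $\eta<\rho(1-\delta)$. Hence $\delta=1/\alpha$, which is (\ref{deltamu}).

It remains to prove existence. For $\mu\ge3$ it follows from (\ref{Lbounds}) and (\ref{sandwich}). Suppose instead that $\Psi_A(\ell)=\ell^{-\alpha+o(1)}$ with $\alpha<2$. By (\ref{symm}), $Q(\ell)=\sum_\kappa\Prob(|Y_\kappa|>\ell)$ has the same exponent. Fix $0<\eta<1$, take $|u|=1/\ell$, and keep in $\omega$ only the values $\ell^{1-\eta}<|Y_\kappa|\le\ell$. For large $\ell$,
\[
\omega(u)\ge c\,\ell^{-2\eta}\left[Q(\ell^{1-\eta})-Q(\ell)\right]\ge\ell^{-\alpha-2\eta}.
\]
Together with (c) this gives $\omega(u)=|u|^{\alpha+o(1)}$. Thus $L(t)=t^{-1/\alpha+o(1)}$, and Theorem 1 is proved.

\section{Vocabulary growth, intermittency and Zipf's law}

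\subsection{A small vocabulary requires a long memory}

Let $F(R)=\sum_{r>R}f_r$, interpolated linearly between integers. This function is convex and nonincreasing. Write $f(D)=\sum_{r\in D}f_r$. For any random finite set $D$ of words,
\begin{equation}\label{jensen}
\E f(D^c)\ge\E F(\#D)\ge F(\E\,\#D).
\end{equation}
Call a position \emph{fresh} if its word differs from the $t$ preceding ones. The probability of this event is $v(t)=V(t+1)-V(t)$. It is nonincreasing in $t$, so $v(t)\le V(t)/t$; see also Ref.~\cite{deb}.

We measure the memory of a general text by
\[
b(\ell)=\E\,\sup_D\left|\Prob(W_\ell\in D\mid W_s,\ s\le0)-f(D)\right| .
\]
The usual absolute regularity coefficient at lag $\ell$ is at least $b(\ell)$.

\medskip\noindent\textbf{Theorem 2.} \emph{For every text and all integers $t,\ell\ge1$,}
\begin{equation}\label{memory}
b(\ell)\ge F(V(t))-\frac{\ell V(t)}{t}.
\end{equation}
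\emph{For every walk and every word $o$,}
\begin{equation}\label{return}
f_o\,\E_o[T;\,T>\ell]\ge F\left(\frac{V(t)}{f_o}\right)-\frac{\ell V(t)}{t}.
\end{equation}
\emph{If (\ref{laws}) holds with $a\beta<1$, put}
\begin{equation}
\gamma=\frac{\beta(a-1)}{1-a\beta}.
\end{equation}
\emph{Then $b(\ell)\ge\ell^{-\gamma-o(1)}$ for every text, and $\mu\le2+\gamma$ for every walk.}
\medskip

The idea is to compare the total frequency of the unseen words with the rate at which new words arrive. A similar comparison across a gap underlies the windowed Good--Turing estimator \cite{wingit}, where the mixing time is given and the unseen mass is estimated.

Let $D=\{W_{1-t},\dots,W_0\}$, so that $\E\,\#D=V(t)$. By (\ref{jensen}),
\[
\Prob(W_\ell\notin D)\ge F(V(t))-b(\ell).
\]
If $W_\ell\notin D$, then at least one of the positions $1,\dots,\ell$ is fresh. This has probability at most $\ell v(t)$, and (\ref{memory}) follows.

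For a walk we use Kac's formula \cite{kac} in its standard general form. If $(U_s)$ is a nonnegative stationary sequence of functions of the text, then $\E U_0=f_o\E_o\sum_{s=1}^TU_s$. In particular,
\[
v(t)=f_o\,\E_o\,\#\{1\le s\le T:\ s\text{ is fresh}\}.
\]
Let $X$ be the number of positions $1\le s\le T$ with $W_s\notin D$. Under $\Prob_o$ the excursion $W_1,\dots,W_T$ is independent of $D$. Kac's formula therefore gives $f_o\E_o[X\mid D]=f(D^c)$.

If $T\le\ell$, these $X$ positions carry at least $X/\ell$ different words, and the first appearance of each is fresh. In all cases, the number of fresh positions is thus at least $(X-T\mathbf 1_{T>\ell})/\ell$. Hence
\[
\ell v(t)\ge\E_of(D^c)-f_o\E_o[T;\,T>\ell].
\]
Since $\E_o\#D\le V(t)/f_o$, inequality (\ref{jensen}) yields (\ref{return}).

Now assume (\ref{laws}) and $a\beta<1$. For integer $R$ we have $F(R)\ge Rf_{2R}=R^{1-a+o(1)}$. Take $t=\lceil\ell^{y}\rceil$ with $y>1/(1-a\beta)$. In both (\ref{memory}) and (\ref{return}), the first term on the right is at least $\ell^{-y\beta(a-1)-o(1)}$. The second is $\ell^{1-y(1-\beta)+o(1)}$, which is negligible because $1-y(1-a\beta)<0$. Letting $y$ decrease to $1/(1-a\beta)$, we find that both left sides are at least $\ell^{-\gamma-o(1)}$.

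A finite moment $\E_oT^{1+\gamma'}$ would give $\E_o[T;\,T>\ell]\le C\ell^{-\gamma'}$. This is impossible for $\gamma'>\gamma$, so $\mu\le2+\gamma$. Theorem 2 is proved.

\emph{Proof of part (i) of the Main Theorem.} Theorem 1 and $\mu\ge2$ give $1/2\le\delta\le1$. The familiar bound $V(t)\le\sum_r\min\{1,tf_r\}\le t^{1/a+o(1)}$ gives $a\le1/\beta$. If $a=1/\beta$, the left inequality in (\ref{main}) is immediate. Otherwise Theorems 1 and 2 give
\[
\delta\ge\frac1{\mu-1}\ge\frac1{1+\gamma}=\frac{1-a\beta}{1-\beta},
\]
which rearranges to that inequality.

\subsection{Scale-free networks with prescribed exponents}

We prove part (ii) with a variant of Bouchaud's trap model \cite{bouchaud}. Given an admissible triple, put $\alpha=1/\delta$ and $\zeta=1/\beta-a\ge0$. The left inequality in (\ref{main}) reads
\begin{equation}\label{adm}
\alpha\zeta\le1/\beta-1 .
\end{equation}
The network has a hub $o$ and leaves $x$. The edge from $o$ to $x$ has weight $q_x$, and $x$ has a loop of weight $q_x(\Delta_x-1)$. There are two families of leaves:
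\begin{itemize}
\item For each $j\ge1$, a common leaf with $\Delta=2j^\zeta$ and $q=Kj^{-1/\beta}/\ln^2(j+1)$.
\item For each $k\ge1$, a rare leaf with $\Delta=2^{k^2}$ and $q=K2^{-k}\Delta^{-\alpha}$.
\end{itemize}
The constant $K$ makes $\sum_xq_x=1$. The walk moves from $o$ to $x$ with probability $q_x$, and from $x$ back to $o$ with probability $1/\Delta_x$ at each step. By (\ref{adm}),
\begin{equation}\label{moment}
\sum_xq_x\Delta_x^\alpha<\infty .
\end{equation}
Since $\alpha\ge1$, the total weight is finite. The walk is reversible, and $f_x$ is proportional to the strength $q_x\Delta_x$.

\emph{Zipf exponent.} The common leaves have strengths $2Kj^{-a}/\ln^2(j+1)$, and the rare ones have strengths at most $K2^{-k}$. The number of words of frequency above $y$ is therefore $y^{-1/a+o(1)}$ as $y\to0$. Thus $f_r=r^{-a+o(1)}$.

\emph{Heaps exponent.} A leaf $x$ occurs among $W_1,\dots,W_t$ with probability at most $f_x+tq_x$. Hence $V(t)\le2+\sum_x\min\{1,tq_x\}\le t^{\beta+o(1)}$.

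For the lower bound, the leaves entered from the hub are independent draws from $q$. With probability tending to one, the window contains at least $n=\lfloor f_ot/2\rfloor$ draws. Each leaf with $q_x\ge1/n$ thus occurs with probability at least $1-e^{-1}-o(1)$. There are $t^{\beta-o(1)}$ such leaves, so $V(t)=t^{\beta+o(1)}$.

\emph{DE index.} We have
\[
\Prob_o(T>\ell)=\sum_xq_x(1-1/\Delta_x)^{\ell-1}.
\]
Since $(1-1/\Delta)^{\ell-1}\le C(\Delta/\ell)^\alpha$, the sum is at most $C\ell^{-\alpha}$ by (\ref{moment}). The first rare leaf with $\Delta\ge\ell$ has $k=O(\sqrt{\ln\ell})$ and $\Delta=\ell^{1+o(1)}$. It alone contributes $\ell^{-\alpha-o(1)}$.

By (\ref{solid}), every finite $A$ has $\Psi_A(\ell)=\ell^{-\alpha+o(1)}$, and in particular is nonrigid. Theorem 1 gives the index $1/\alpha=\delta$, which proves part (ii).

The construction works for any $\alpha\ge1$ satisfying (\ref{adm}). When $a\beta<1$ we may take $\alpha=1+\gamma$, so the bound $\mu\le2+\gamma$ is attained.

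The bound on $b(\ell)$ is optimal too. This is trivial for $\gamma=0$. For $\gamma>0$ the walk is aperiodic, and $\E_oT^{1+\gamma}<\infty$ by (\ref{moment}). Under these two conditions, independent stationary copies meet at $o$ after a time with a finite moment of order $\gamma$ (Ref.~\cite{lindvall}, Chapter II). The coupling inequality then gives $b(\ell)=O(\ell^{-\gamma})$.

\subsection{From intermittency to Zipf's law}

By part (ii), $\delta=1$ is compatible with every $a\ge1$. A derivation of Zipf's law from intermittency therefore needs a further hypothesis. In the examples above, the obstacle is the rare leaves, which hold the walk for a time that grows faster than any power of their rank. Part (iii) excludes such words.

To prove it, let $o$ be the most frequent word, so that $\E_rT\le r^{z+o(1)}$. Take $0<g\le1$ with $gz<a-1$. By Jensen's inequality, in the stationary text,
\[
\E T^g\le\sum_rf_r(\E_rT)^g<\infty .
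\]
Stationarity also gives $\Prob(T=s)=f_o\Prob_o(T\ge s)$. Thus $\E_oT^{1+g}<\infty$, and
\[
\mu-2\ge\min\left\{1,\frac{a-1}{z}\right\},
\]
which holds trivially when $a=1$. If $\delta>1/2$, Theorem 1 gives $\mu-2=(1-\delta)/\delta<1$, and (\ref{converse}) follows. In particular $\delta=1$ implies $a=1$. Conversely, $a=1$ in (\ref{main}) gives $(1-\delta)(1/\beta-1)\le0$, so $\delta=1$ when $\beta<1$. This completes the proof of the Main Theorem.

The hypothesis of part (iii) follows from a condition on bigrams alone. Suppose that every word $r>1$ has a more frequent predecessor $r'<r$ with
\begin{equation}\label{bigram}
\Prob(W_0=r',\,W_1=r)\ge c\,r^{-\nu},
\end{equation}
for a fixed $\nu\ge0$. By Kac's formula, the mean time between two occurrences of this bigram is at most $r^\nu/c$. During that time the walk passes from $r$ to $r'$. Fewer than $r$ such passages, through decreasing ranks, lead to the most frequent word. The hypothesis therefore holds with $z=\nu+1$.

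The argument for (\ref{converse}) uses only an upper bound on $f_r$. Since always $f_r\le1/r$, it shows that $\delta=1$ and (\ref{bigram}) imply $\limsup_r(\ln f_r/\ln r)=-1$, even if no power law is assumed for the frequencies.

\section{conclusions}

Reference \cite{agp} placed language near the border $\mu=2$ and associated that border with Zipf's law. For walks on word networks the association is now an equivalence, provided that $\beta<1$ and that (\ref{bigram}) holds. It is also stable: for $\delta>1/2$,
\[
(1-\delta)\left(\frac1\beta-1\right)\le a-1\le z\,\frac{1-\delta}{\delta}.
\]
Neither proviso can simply be dropped, because the triples $(a,\beta,\delta)=(1,1,1/2)$ and $(2,1/2,1)$ both occur. A scale-free distribution of strengths does not by itself produce intermittency, since $(a,1/a,1/2)$ occurs for every $a\ge1$. Intermittency becomes unavoidable when the vocabulary grows more slowly than the frequencies would suggest.

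The results have limits. Theorem 1 and the Main Theorem concern Markov walks and finite sets of markers. The networks of Section III\,B show which exponents are possible and are not meant as realistic lexicons. The exponents are asymptotic, whereas large corpora show a second, steeper Zipf regime \cite{fs}, and we have analyzed no data. Inequality (\ref{memory}) is the natural one to confront with a corpus, since it holds for every stationary text and at finite $t$ and $\ell$.

\end{document}
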